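# Modified traces for all simple modules of small quantum groups

Claude

*Autonomous unpublished manuscript*

**Abstract.** Geer and Patureau-Mirand constructed a modified trace on the projective modules of the small and unrestricted quantum groups. These modules form the ideal generated by the Steinberg module. We show that the Steinberg module can be replaced by any simple module of the small quantum group, for odd orders above the Coxeter number, and for all odd orders in types A and D. We compute the modified dimensions and prove a quantum group analogue of the generalized Kac–Wakimoto conjecture. We also show that every simple weight module of unrolled quantum $\mathfrak{sl}_n$ is ambidextrous.

## 1. Introduction

### 1.1. Setting

Let $\mathfrak g$ be a simple complex Lie algebra with roots $\Phi\supset\Phi^+$, simple roots $\alpha_i$, root and weight lattices $Q\subset P$, Weyl group $W$ and Coxeter number $h$. Short roots satisfy $(\alpha,\alpha)=2$. Let $\ell\ge3$ be odd, and prime to 3 in type $G_2$. Put $\xi^x=e^{2\pi i x/\ell}$, and fix a lattice $Q\subset\Lambda\subset P$.

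We use the conventions of [GP], writing $E_\beta,F_\beta$ for the root vectors. The pivot is $K_{2\rho}^{1-\ell}$. All modules are finite dimensional. We consider four categories.

- $\mathcal C$ consists of the modules over the unrestricted quantum group $\mathcal U=\mathcal U^\Lambda_\xi$ that are semisimple over the central Hopf subalgebra $Z_0=\langle E_\beta^\ell,F_\beta^\ell,K_\gamma^\ell\rangle$. It is graded by the group $\mathcal G=\operatorname{Spec}Z_0$.
- $\overline{\mathcal C}=\bigoplus_{g\in\mathcal G_0}\mathcal C_g$ consists of the modules over the small quantum group. The subgroup $\mathcal G_0$ is defined by $E_\beta^\ell=F_\beta^\ell=0$ and $K_\beta^{2\ell}=1$ for $\beta\in\Phi^+$.
- $\mathcal C^H$ consists of the weight modules over the unrolled quantum group $U^H$, in which we impose $E_\beta^\ell=F_\beta^\ell=0$. It is ribbon [GP].
- $\mathcal R$ is the ribbon category of type 1 modules over Lusztig's quantum group with divided powers. It has Weyl modules $\Delta(\lambda)$ and simple modules $L(\lambda)$.

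Objects of $\mathcal R$ restrict to the other three categories. A dominant weight is *restricted* if $(\lambda,\alpha_i^\vee)<\ell$ for all $i$. The simple objects of $\overline{\mathcal C}$ are the modules $L(\lambda)\otimes\sigma$ with $\lambda$ restricted and $\sigma$ one-dimensional.

Write $I_V$ for the right ideal of retracts of objects $V\otimes X$. A *right trace* on a right ideal is a cyclic family $\mathsf t$ of linear forms on endomorphism spaces such that $\mathsf t(f)=\mathsf t(\operatorname{ptr}_Rf)$. Left traces are defined symmetrically. A *trace* on a two-sided ideal is both a right and a left trace.

### 1.2. Previous results

The ideal of projective objects is $I_{\rm St}$, where ${\rm St}=L((\ell-1)\rho)$. Geer, Kujawa and Patureau-Mirand [GKP2] constructed a right trace on it, and the main trace theorem of [GP] says that this trace is two-sided. Traces on projective objects are now understood in great generality [BBG, Ha, SS]. Rupert [Ru] extended the ribbon structure to other roots of unity.

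Beyond projective objects, the strongest result I know is that of Heidersdorf and Wenzl [HW]. They construct traces on all thick tensor ideals of *tilting* modules by deforming $\xi$. So a simple module $V$ was known to give a nonzero trace on $I_V$ if it is projective, is tilting, or has nonzero quantum dimension. All simple modules were covered for unrolled $\mathfrak{sl}_2$; see [GRSY]. In higher rank, a simple module need not have any of these three properties.

For Lie superalgebras, the generalized Kac–Wakimoto conjecture of [GKP1] predicts which simple modules have nonzero modified dimension. Serganova [Se] proved it for $\mathfrak{gl}(m|n)$.

### 1.3. New results

For $x\in P$ and $M\in\mathcal R$, put
$$\Phi_x=\{\alpha\in\Phi:\ell\mid(x,\alpha)\},\qquad \Phi_x^+=\Phi_x\cap\Phi^+,\qquad s(x)=|\Phi_x^+|,$$
$$\dim_qM=\sum_\nu\dim M_\nu\,q^{(2\rho,\nu)},\qquad D(q)=\prod_{\alpha\in\Phi^+}\big(q^{(\rho,\alpha)}-q^{-(\rho,\alpha)}\big).$$

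Theorems A, B and C assume:

**(H)** Either $\ell>h$, or $\mathfrak g$ has type $A$ or $D$.

This hypothesis is used only to invoke Lusztig's character formula.

**Theorem A.** *Let $V$ be any simple module of the small quantum group. In both $\mathcal C$ and $\overline{\mathcal C}$, the ideal $I_V$ is two-sided and has a unique trace $\mathsf t^V$ with $\mathsf t^V(\mathrm{id}_V)=1$. If $V$ is not projective, then $\mathsf t^V$ vanishes on $I_V\cap\mathcal C_g$ for every $g\notin\mathcal G_0$.*

The case $V={\rm St}$ is the trace theorem of [GP], which we quote for that case.

**Theorem B.** *Let $\lambda,\mu$ be restricted, with $L(\mu)\in I_{L(\lambda)}$. Then $s(\mu+\rho)\ge s(\lambda+\rho)$, and*
$$\mathsf t^{L(\lambda)}(\mathrm{id}_{L(\mu)})=\lim_{q\to\xi}\frac{\dim_qL(\mu)}{\dim_qL(\lambda)}.$$
*This number is nonzero if and only if $s(\mu+\rho)=s(\lambda+\rho)$.*

This is the generalized Kac–Wakimoto statement, with $|\Phi^+|-s$ in the role of atypicality.

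**Theorem C.** *Let $V\in\mathcal C^H$ be simple, with highest weight $\lambda\in\mathfrak h^*$. Suppose that*
$$\Phi(\lambda)=\{\alpha\in\Phi:2(\lambda,\alpha)\in\mathbb Z\}$$
*is $W$-conjugate to the root system of a standard Levi subalgebra. Then $I_V$ has a unique trace with $\mathsf t(\mathrm{id}_V)=1$. In particular, this holds for every simple weight module when $\mathfrak g=\mathfrak{sl}_n$.*

By the renormalization procedure recalled in [GP, §1], each such $V$ gives an invariant of closed ribbon graphs having an edge colored by $V$. Its value on the $V$-colored unknot is 1.

These theorems rest on the following result, which does not need (H). By the linkage principle [A], $\mathcal R$ is a direct sum of subcategories $\mathcal R_x$, indexed by the orbits of $W_\ell=W\ltimes\ell Q$ on $P$. The simple objects of $\mathcal R_x$ are the $L(\lambda)$ with $\lambda+\rho\in W_\ell x$. The function $s$ is constant on orbits.

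**Theorem D.** *For each $0\le s\le|\Phi^+|$ there is an ideal $\mathcal I_s\subset\mathcal R$ with a trace $\mathsf t_s$ such that, whenever $s(x)\ge s$, every $M\in\mathcal R_x$ belongs to $\mathcal I_s$ and*
$$\mathsf t_s(\mathrm{id}_M)=d_s(M):=\lim_{q\to\xi}\frac{D(q)\dim_qM}{(q-\xi)^s}.$$

The formula holds whether or not $M$ deforms to generic $q$. The main new step is Proposition 2.

We do not treat even $\ell$. Outside type $A$, we do not treat weights for which $\Phi(\lambda)$ is not of Levi type.

**Example.** Take $\mathfrak{sl}_4$ and $\ell=5$. The Jantzen sum formula gives
$$\operatorname{ch}L(1,3,0)=\operatorname{ch}\Delta(1,3,0)-\operatorname{ch}\Delta(0,2,1).$$
This 80-dimensional simple module has quantum dimension zero and is neither projective nor tilting. Here $s=1$, and its modified dimension is $-2\,d_1(\Delta(0,2,1))\ne0$.

## 2. Preliminaries

### 2.1. Ambidextrous objects

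Say that a module $M$ has **property (A)** if $\operatorname{Hom}(\mathbb 1,M)$ and $\operatorname{Hom}(M,\mathbb 1)$ are one-dimensional and every $f\in\operatorname{End}(M)$ acts on them by the same scalar. Whenever the two spaces are one-dimensional, we denote the respective scalars by $a(f)$ and $b(f)$.

We use the following results of [GKP1] and [GKP2, §§2.5–2.6].

**(T1)** In a ribbon category, suppose a linear form $t$ on $\operatorname{End}(T)$ satisfies $t\circ\operatorname{ptr}_L=t\circ\operatorname{ptr}_R$ on $\operatorname{End}(T\otimes T)$. Then $t$ extends uniquely to a trace on $I_T$.

**(T2)** A simple object $V$ of a pivotal category is right ambidextrous exactly when $V\otimes V^*$ has property (A). In that case $I_V$ has a unique right trace with $\mathsf t(\mathrm{id}_V)=1$. The mirror statement holds for $V^*\otimes V$ and left traces.

**(T3)** In a ribbon category, right traces are two-sided. If a trace satisfies $\mathsf t(\mathrm{id}_V)\neq0$ for a simple object $V$, then $V$ is ambidextrous.

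### 2.2. Averaging

Let $u$ be the subalgebra of Lusztig's algebra generated by the $E_i,F_i,K_{\alpha_i}$. For restricted $\lambda$, the module $L(\lambda)$ remains simple over $u$.

For $M,M'\in\mathcal R$, the quantum Frobenius map [L1] makes $\operatorname{Hom}_u(M,M')$ a finite-dimensional $\mathfrak g$-module. The Chevalley generators act by commutators with $E_i^{(\ell)}$ and $F_i^{(\ell)}$. The invariants are $\operatorname{Hom}_{\mathcal R}(M,M')$.

Composition of $u$-linear maps is $\mathfrak g$-equivariant. So is their tensor product, because on type 1 modules the coproduct of $E_i^{(\ell)}$ differs from $E_i^{(\ell)}\otimes1+1\otimes E_i^{(\ell)}$ by an element of $u\otimes u$, and likewise for $F_i^{(\ell)}$.

Complete reducibility therefore gives a projection
$$\operatorname{Hom}_u(M,M')\to\operatorname{Hom}_{\mathcal R}(M,M'),\qquad f\mapsto f^\natural,$$
which commutes with composing and tensoring with morphisms of $\mathcal R$. In particular, it commutes with both partial traces.

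## 3. Proof of Theorem D

### 3.1. Traces from tilting modules

We recall the construction of [HW]. Let $\mathcal O=\mathbb C[[q-\xi]]$. We use the following standard facts [AP; J, II.E and II.H; HW].

- Every tilting module $T$ lifts to a tilting module $T_{\mathcal O}$, free over $\mathcal O$.
- Tensor products of tilting modules are tilting, and morphisms between tilting modules lift to $\mathcal O$.
- The tilting modules in $\mathcal R_x$ span its Grothendieck group.

Let $\operatorname{tr}_q$ be the quantum trace over $\mathcal O$. Let $\mathcal T_s$ consist of the tilting modules $T$ such that
$$D(q)\operatorname{tr}_q(\tilde f)\in(q-\xi)^s\mathcal O\quad\text{for all }\tilde f\in\operatorname{End}(T_{\mathcal O}).$$
For $T\in\mathcal T_s$ and $f\in\operatorname{End}(T)$, choose a lift $\tilde f$ and put
$$\mathsf t_s(f)=\left.\frac{D(q)\operatorname{tr}_q(\tilde f)}{(q-\xi)^s}\right|_{q=\xi}.$$
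Two lifts differ by $q-\xi$ times an endomorphism, so this is well defined.

The quantum trace is cyclic and compatible with both partial traces. Hence $\mathcal T_s$ is an ideal of the tilting category, closed under direct sums, and $\mathsf t_s$ is a trace on it.

By (T1), $\mathsf t_s$ extends to $I_T\subset\mathcal R$ for each $T\in\mathcal T_s$. By cyclicity and uniqueness, the extension for $T\oplus T'$ restricts to those for $T$ and $T'$. We obtain a trace $\mathsf t_s$ on
$$\mathcal I_s=\bigcup_{T\in\mathcal T_s}I_T.$$

**Lemma 1.** *If $s(x)\ge s$, every tilting module in $\mathcal R_x$ belongs to $\mathcal T_s$.*

*Proof.* Weyl's formula gives
$$D(q)\dim_q\Delta(y-\rho)=\prod_{\alpha\in\Phi^+}\big(q^{(y,\alpha)}-q^{-(y,\alpha)}\big),\tag{1}$$
which vanishes to order exactly $s(y)$ at $\xi$.

Over the fraction field of $\mathcal O$, the lift of a tilting module in $\mathcal R_x$ is a direct sum of modules $\Delta(y-\rho)$ with $y\in W_\ell x$. Thus
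$$\operatorname{tr}_q(\tilde f)=\sum_y c_y\dim_q\Delta(y-\rho),$$
where $c_y$ is the trace of $\tilde f$ on the highest weight vectors of weight $y-\rho$. Since $\tilde f$ preserves an $\mathcal O$-lattice in that space, $c_y\in\mathcal O$. ∎

### 3.2. A nonvanishing Hopf link

Regard $\mathbb C[P]$ as the ring of functions on the torus $\mathbb T=\operatorname{Hom}(P,\mathbb C^\times)$. Define $t_x\in\mathbb T$ by $e^\nu(t_x)=\xi^{2(x,\nu)}$.

**Proposition 2.** *For every $x\in P$ there is a module $T\in\mathcal T_{s(x)}$ with $\operatorname{ch}T(t_x)\ne0$.*

The proof uses the expression of a finite Fourier transform through Gaussians, familiar from the Weil representation and from modular categories.

*Proof.* Put $s=s(x)$ and $A_y=\sum_{w\in W}\operatorname{sgn}(w)e^{wy}$. Let
$$\mathcal J=\operatorname{span}_{\mathbb C}\{A_\rho\operatorname{ch}T:T\in\mathcal T_s\}.$$
This space has three properties.

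1. It is stable under multiplication by $\mathbb C[P]^W$. Indeed, $\mathcal T_s$ is an ideal and tilting characters span $\mathbb C[P]^W$.
2. It contains $A_y$ whenever $s(y)\ge s$. Indeed, $A_y/A_\rho$ is zero or, up to sign, a Weyl character in $\mathcal R_y$. It is therefore a combination of tilting characters in $\mathcal R_y$, and Lemma 1 applies.
3. It is stable under the linear operator $\Theta(e^y)=\xi^{(y,y)}e^y$. Indeed, $\xi^{(y,y)}$ is constant on $W_\ell$-orbits, so $A_\rho\operatorname{ch}T$ is an eigenvector when $T$ is indecomposable.

Choose a positive multiple $m$ of $\ell$ with $m(P,P)\subset\ell\mathbb Z$. Then $\Theta$ commutes with $W$ and with multiplication by $\mathbb C[mP]$. Also $t_x^m=1$.

By averaging any lift, choose $G\in\mathbb C[P]^W$ whose image in $\mathbb C[P/mP]$ is $\sum_{\nu\in P/mP}\xi^{-(\nu,\nu)}e^\nu$. Put
$$p=\prod_{\alpha\in\Phi_x^+}(e^{m\alpha}-1),\qquad B=\sum_{w\in W}\operatorname{sgn}(w)\,w(e^{-x}p).$$
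The element $B$ is a combination of the $A_y$ with $y\in-x+mQ$. So $B\in\mathcal J$ by property 2. By properties 1 and 3,
$$B':=\Theta(GB)=\sum_{w\in W}\operatorname{sgn}(w)\,w(p\psi)\in\mathcal J,\qquad\text{where }\psi=\Theta(Ge^{-x}).$$

The image of $\psi$ in $\mathbb C[P/mP]$ is
$$\sum_{\nu}\xi^{-(\nu,\nu)+(\nu-x,\nu-x)}e^{\nu-x}=\xi^{(x,x)}e^{-x}\sum_\nu\xi^{-2(x,\nu)}e^\nu.$$
By orthogonality of characters, $\psi$ is nonzero at $t_x$ and vanishes at every other $m$-torsion point of $\mathbb T$. Consequently $(w\psi)(t_x)=0$ unless $w$ fixes $t_x$.

The torus $\mathbb T$ is a maximal torus of the simply connected group. By Steinberg's connectedness theorem [S], the stabilizer $W_x$ of $t_x$ is generated by the reflections in the roots $\alpha$ with $e^\alpha(t_x)=1$. These roots form $\Phi_x$. So the polynomial $\pi=\prod_{\alpha\in\Phi_x^+}\alpha$ satisfies $w\pi=\operatorname{sgn}(w)\pi$ for $w\in W_x$.

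Expand at $t_x\exp(v)$, for small $v\in\operatorname{Lie}\mathbb T$. The leading term of $wp$ is $m^s(w\pi)(v)$. Therefore
$$B'(t_x\exp v)=m^s\,|W_x|\,\psi(t_x)\,\pi(v)+O(|v|^{s+1}).$$
So $B'$ vanishes to order exactly $s$ at $t_x$. The same is true of $A_\rho=e^\rho\prod_{\alpha>0}(1-e^{-\alpha})$.

Hence $B'/A_\rho$ is nonzero at $t_x$. It is a linear combination of characters of objects of $\mathcal T_s$, so one of these characters is nonzero at $t_x$. ∎

### 3.3. End of the proof

Suppose $s(x)\ge s$. Choose $T\in\mathcal T_{s(x)}\subset\mathcal T_s$ as in Proposition 2. We compare the two ways of cutting a Hopf link, as in [GPT].

For $M\in\mathcal R_x$, let
$$z_M=\operatorname{ptr}_R(c_{T,M}c_{M,T})\in\operatorname{End}(M),$$
where $c$ is the braiding. This endomorphism is natural in $M$. Evaluating on a highest weight vector gives the standard formula
$$z_{L(\lambda)}=\operatorname{ch}T(t_{\lambda+\rho})\,\mathrm{id}.$$
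For $\lambda+\rho\in W_\ell x$, this scalar equals $\operatorname{ch}T(t_x)\neq0$. So $z_M$ is invertible.

Put $f_M=(z_M^{-1}\otimes\mathrm{id}_T)c_{T,M}c_{M,T}$. It is natural in $M\in\mathcal R_x$, and $\operatorname{ptr}_Rf_M=\mathrm{id}_M$. This equality exhibits $M$ as a retract of $M\otimes T\otimes T^*$, so $M\in\mathcal I_s$. Moreover,
$$\mathsf t_s(\mathrm{id}_M)=\mathsf t_s(f_M)=\mathsf t_s(\operatorname{ptr}_Lf_M).$$

Let $0\to M'\to M\to M''\to0$ be exact in $\mathcal R_x$. By naturality, $f_M$ is block triangular with diagonal blocks $f_{M'}$ and $f_{M''}$. The operation $\operatorname{ptr}_L$ is the ordinary partial trace with the inverse pivot inserted. Thus
$$\operatorname{ptr}_Lf_M=\operatorname{ptr}_Lf_{M'}+\operatorname{ptr}_Lf_{M''}\quad\text{in }\operatorname{End}(T).$$

So $M\mapsto\mathsf t_s(\mathrm{id}_M)$ is additive on $\mathcal R_x$. By (1), $d_s$ is also defined and additive there. The two functions agree on tilting modules by Lemma 1 and the definition of $\mathsf t_s$. Tilting modules span the Grothendieck group, so the functions are equal. This proves Theorem D. ∎

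## 4. Simple modules are ambidextrous

From now on assume (H). The next lemma is due to Drupieski, Nakano and Parshall [DNP, proof of Theorem 3.3], who used it to compute support varieties. We include the argument because their standing assumptions on $\ell$ are stronger than ours.

**Lemma 3.** *If $\lambda$ is dominant and $s=s(\lambda+\rho)$, then $d_s(L(\lambda))\ne0$.*

*Proof.* Let $C$ be the alcove defined by $-\ell<(v,\alpha^\vee)<0$ for all $\alpha>0$. Its walls determine a length function $l$ on $W_\ell$. Let $x_0\in\overline C$ be the point in the orbit of $\lambda+\rho$.

Let $Y$ be the set of $y\in W_\ell$ that are shortest in $y\operatorname{Stab}(x_0)$ and have $yx_0$ strictly dominant. Write $\lambda+\rho=wx_0$ with $w\in Y$. Lusztig's character formula is
$$\operatorname{ch}L(\lambda)=\sum_{y\in Y}(-1)^{l(w)-l(y)}n_{y,w}\operatorname{ch}\Delta(yx_0-\rho),\tag{2}$$
where $n_{y,w}=\sum_{z\in\operatorname{Stab}(x_0)}(-1)^{l(z)}P_{yz,w}(1)$ is a value of a parabolic Kazhdan–Lusztig polynomial.

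Formula (2) holds under (H); see [T], [DNP, §3] and [Ko]. We have $n_{w,w}=1$, and $n_{y,w}\ge0$ by [KT, Corollary 4.1].

Fix $y\in Y$, let $\bar y\in W$ be its linear part, and put $x=yx_0$. With $\{n\}=\xi^n-\xi^{-n}$, formula (1) gives
$$d_s(\Delta(x-\rho))=(2/\xi)^s\prod_{\alpha\in\Phi_x^+}(x,\alpha)\prod_{\alpha\in\Phi^+\setminus\Phi_x}\{(x_0,\bar y^{-1}\alpha)\}.$$
The first product is positive. Since $\det\bar y=(-1)^{l(y)}$, the second product equals
$$(-1)^{l(y)+k}\prod_{\beta\in\Phi^+\setminus\Phi_{x_0}}\{(x_0,\beta)\},\qquad k=\#\{\alpha\in\Phi_x^+:\bar y^{-1}\alpha<0\}.$$

We claim that $k$ does not depend on $y$. Fix $v$ with $x_0+v\in C$. By minimality of $y$, no reflecting hyperplane through $x$ separates $yC$ from $C$. Hence $(\bar yv,\alpha)<0$ for all $\alpha\in\Phi_x^+$. It follows that
$$\bar y^{-1}\Phi_x^+=\{\beta\in\Phi_{x_0}:(v,\beta)<0\},$$
which proves the claim.

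The signs in (2) now cancel. So $d_s(L(\lambda))$ is a nonzero constant times the positive number
$$\sum_{y\in Y} n_{y,w}\prod_{\alpha\in\Phi^+_{yx_0}}(yx_0,\alpha).\qquad∎$$

**Proposition 4.** *If $\lambda$ is restricted and $V=L(\lambda)$, then the $u$-module $V\otimes V^*$ has property (A).*

*Proof.* By Theorem D, Lemma 3 and (T3), $V$ is ambidextrous in $\mathcal R$.

Since $V$ is simple over $u$, the spaces $\operatorname{Hom}_u(\mathbb 1,V\otimes V^*)$ and $\operatorname{Hom}_u(V\otimes V^*,\mathbb 1)$ are spanned by coevaluation and evaluation. These are morphisms of $\mathcal R$. For $f\in\operatorname{End}_u(V\otimes V^*)$, §2.2 therefore gives
$$a(f)=a(f^\natural)=b(f^\natural)=b(f).\qquad∎$$

The module and the algebra $u$ are defined over $\mathbb Q(\xi)$. By Galois conjugation, Proposition 4 holds for every primitive $\ell$-th root of unity.

## 5. The small and unrestricted quantum groups

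The category $\mathcal C$ is not braided, so two-sidedness needs further arguments.

**Lemma 5.** *Let $V=L(\lambda)$, with $\lambda\ne(\ell-1)\rho$ restricted. Let $X\in\mathcal C_g$ with $g\notin\mathcal G_0$. Then $V$ is not a retract of $V\otimes X\otimes X^*$ or of $X^*\otimes X\otimes V$.*

*Proof.* Restricting the modules, we may assume $\Lambda=Q$. Then $Z_0$ acts on $V$ by the counit, with kernel $\mathfrak m$.

We use the quantum coadjoint action [DK1, DKP]. For $z\in Z_0$, the commutator with a lift of $z$, divided by $q-\xi$, specializes to a derivation $\delta_z$ of $\mathcal U$. These derivations preserve $Z_0$ and $\mathfrak m$, and they define a Poisson bracket on $Z_0$. The Lie algebra $\mathfrak m/\mathfrak m^2$ is isomorphic to $\mathfrak g$ and is generated by the classes of the $E_i^\ell$ and $F_i^\ell$. Up to nonzero constants,
$$\{K_\beta^\ell,E_\beta^\ell\}=K_\beta^\ell E_\beta^\ell,\qquad\{K_\beta^\ell,F_\beta^\ell\}=K_\beta^\ell F_\beta^\ell,\qquad\{E_i^\ell,F_i^\ell\}=K_{\alpha_i}^\ell-K_{\alpha_i}^{-\ell}.\tag{3}$$

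For $M\in\mathcal C_{g'}$, let $\operatorname{Def}(M)\subset T_{g'}\mathcal G$ be the space of tangent vectors $v$ for which there is a derivation $\partial:\mathcal U\to\operatorname{End}_{\mathbb C}(M)$ with $\partial|_{Z_0}=v\cdot\mathrm{id}$. If $M'$ is a retract of $M$, compressing $\partial$ to $M'$ shows that $\operatorname{Def}(M)\subset\operatorname{Def}(M')$.

*Step 1: $\operatorname{Def}(V)$ is a $\mathfrak g$-submodule of $(\mathfrak m/\mathfrak m^2)^*$.* Normalize $\delta=\delta_{E_i^\ell}$ so that it specializes $[E_i^{(\ell)},-]$. Since $V\in\mathcal R$, the element $\delta(y)$ acts on $V$ as $[E_i^{(\ell)},y]$. If $\partial$ is a derivation for $v$, then
$$y\mapsto\partial(\delta y)-[E_i^{(\ell)},\partial y]$$
is a derivation for $v\circ\delta$. The same argument applies to $F_i$.

*Step 2: $\operatorname{Def}(V)=0$.* Choose $i$ with $n=(\lambda,\alpha_i^\vee)\le\ell-2$. Put $K=K_{\alpha_i}$ and $\xi_i=\xi^{(\alpha_i,\alpha_i)/2}$. The subspace $\bigoplus_jV_{\lambda-j\alpha_i}$ is a direct summand of $V$ for the action of $E_i,F_i,K$. The eigenvalues of $K$ on it are $\kappa_j=\xi_i^{n-2j}$ for $0\le j\le n$, each with multiplicity one.

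Let $v\in\operatorname{Def}(V)$, compress its derivation $\partial$ to this summand, and put $r=v(K^\ell)$. The Leibniz rule shows that the diagonal entries of $\partial K$ and $\partial(K^{-1})$ are $r\kappa_j/\ell$ and $-r\kappa_j^{-1}/\ell$.

The operator $\partial[E_i,F_i]$ is a sum of commutators, so it has trace zero. Therefore
$$0=\operatorname{Tr}\partial(K-K^{-1})=\frac{2r}{\ell}\,[n+1]_{\xi_i}.$$
Hence $r=0$. Since $K^\ell-1\notin\mathfrak m^2$, the submodule $\operatorname{Def}(V)$ is proper. The coadjoint representation is irreducible, so $\operatorname{Def}(V)=0$.

*Step 3.* Since $g\notin\mathcal G_0$, formulas (3) give $z\in Z_0$ with $g\circ\delta_z|_{Z_0}\ne0$. Composing $\delta_z$ with the action on $X$ shows that $\operatorname{Def}(X)\ne0$.

Now apply the iterated coproduct, with this derivation in the factor $X$ and the module actions in the other two factors. The result is a derivation for a translate of the same tangent vector. So both triple products have nonzero $\operatorname{Def}$. By Step 2, neither has $V$ as a retract. ∎

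### Proof of Theorem A

Tensoring $V$ with a one-dimensional module does not change $I_V$, and multiplies its modified dimension by a nonzero scalar. So we may assume $V=L(\lambda)$ with $\lambda$ restricted. The ideal generated in $\overline{\mathcal C}$ is $I_V\cap\overline{\mathcal C}$, so it suffices to construct the trace in $\mathcal C$.

**One-sided traces.** Morphisms in $\mathcal C$ between objects of $\mathcal R$ are $u$-linear, and $V^*\otimes V\cong V\otimes V^*$. By Proposition 4 and (T2), the right and left ideals generated by $V$ have unique one-sided traces $\mathsf t^R$ and $\mathsf t^L$ taking the value 1 on $\mathrm{id}_V$. The same holds in $\overline{\mathcal C}$. This proves uniqueness.

**The two ideals agree.** Both are also generated by $M=V\otimes V^*$, whose weights lie in $Q$. For every $X\in\mathcal C$, the $R$-matrix gives an isomorphism $M\otimes X\cong X\otimes M$.

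Indeed, the quasi-$R$-matrix is an ordered product of series $\sum_nc_{\beta,n}E_\beta^{(n)}\otimes F_\beta^n$ with Laurent polynomial coefficients. Divided powers act on $M$, so it specializes to a unipotent operator on $M\otimes X$. The Cartan factor acts on $M_\nu\otimes X$ as $1\otimes K_\nu$. The intertwining identity specializes term by term.

It remains to prove $\mathsf t^R=\mathsf t^L$. For $V={\rm St}$ this is the theorem of [GP], so assume $V\ne{\rm St}$.

**Degrees outside $\mathcal G_0$.** An object of $I_V$ of such a degree is a retract of $V\otimes X$, with $X$ homogeneous of degree outside $\mathcal G_0$. If $\mathsf t^R(f)\ne0$ for some $f\in\operatorname{End}(V\otimes X)$, then $\operatorname{ptr}_Rf$ is a nonzero scalar. This makes $V$ a retract of $V\otimes X\otimes X^*$, contradicting Lemma 5. So $\mathsf t^R$ vanishes in these degrees. The same argument applies to $\mathsf t^L$.

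**Degrees in $\mathcal G_0$.** Let $P'=\{\nu:2(\nu,Q)\subset\mathbb Z\}$. Choose $n\ge1$ with $n(P',P')\subset\ell\mathbb Z$, and put $\Gamma=P'/nP'$. Let $\mathcal D$ be the category of $\Gamma$-graded objects of $\overline{\mathcal C}$ in which $E_i,F_i$ have degrees $\pm\alpha_i$ and $K_\gamma$ acts in degree $\nu$ by $\xi^{(\gamma,\nu)}$.

The braiding formula of $\mathcal C^H$ makes sense in $\mathcal D$. Every object of $\mathcal D$ is a quotient of an object coming from $\mathcal C^H$, namely a sum of modules induced from the Cartan part. The ribbon identities descend to quotients by naturality. So $\mathcal D$ is ribbon.

Every $X\in\overline{\mathcal C}$ is a retract of an object coming from $\mathcal D$. To see this, let $X[\nu]$ be the subspace on which each $K_\gamma$ acts by $\xi^{(\gamma,\nu)}$, and form $X'=\bigoplus_{\nu\in\Gamma}X[\nu]$. The diagonal map $X\to X'$ followed by the sum map $X'\to X$ is a positive integer times the identity.

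So it suffices to compare the traces on $f\in\operatorname{End}_{\mathcal C}(V\otimes X')$ with $X'\in\mathcal D$. With $c=c_{V,X'}$, we must prove
$$\operatorname{ptr}_Rf=\operatorname{ptr}_L(cfc^{-1}).$$
The $\Gamma$-homogeneous components of $f$ are again morphisms of $\mathcal C$. For the component of degree zero, the identity holds because $\mathcal D$ is ribbon. For any other component, both sides are scalar endomorphisms of $V$ of nonzero degree, and hence vanish. ∎

### Proof of Theorem B

Put $V=L(\lambda)$ and $V'=L(\mu)$. Choose $\iota:V'\to V\otimes X$ and $p:V\otimes X\to V'$ with $p\iota=\mathrm{id}$.

Let $e\in\operatorname{End}(V^*\otimes V)$ be evaluation followed by coevaluation. Both partial traces of $e$ are identities. So every trace gives $V$ and $V^*$ the same modified dimension.

The endomorphism
$$f=(1\otimes p)(e\otimes1)(1\otimes\iota)$$
of $V^*\otimes V'$ satisfies $\operatorname{ptr}_Lf=\mathrm{id}_{V'}$ and $\operatorname{ptr}_Rf=r\,\mathrm{id}_{V^*}$ for some scalar $r$. Applying $\mathsf t^V$ gives $\mathsf t^V(\mathrm{id}_{V'})=r$.

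By §2.2, the morphism $f^\natural$ of $\mathcal R$ has the same partial traces. Let $s=\min(s(\lambda+\rho),s(\mu+\rho))$. Applying $\mathsf t_s$ to $f^\natural$ and using Theorem D gives
$$d_s(V')=r\,d_s(V).$$

If $s(\mu+\rho)<s(\lambda+\rho)$, the right side is zero, while the left side is nonzero by Lemma 3. Hence $s=s(\lambda+\rho)$, and $r=d_s(V')/d_s(V)$ is the stated limit. By Lemma 3 and (1), it is nonzero exactly when $s(\mu+\rho)=s$. ∎

## 6. The unrolled quantum group

### 6.1. Reflections

Lusztig's automorphisms preserve $Z_0$ [DK1]. They therefore preserve the ideal generated by its homogeneous elements of nonzero $Q$-degree, which is the ideal generated by the $E_\beta^\ell$ and $F_\beta^\ell$.

So twisting by a Lusztig automorphism $\tau$ lifting $s_i$ is an autoequivalence $M\mapsto M^\tau$ of $\mathcal C^H$. It acts on weights by $s_i$. We need the following root of unity form of a standard identity.

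**Lemma 6.** *For each $i$ there is such a $\tau$ with $(M\otimes M')^\tau\cong M^\tau\otimes M'^\tau$ for all $M,M'\in\mathcal C^H$.*

*Proof.* By [L2, 37.3.2], for generic $q$ and a suitable $\tau$,
$$(\tau\otimes\tau)(\Delta y)\,S=S\,\Delta(\tau y),\qquad S=\sum_{n\ge0}\frac{c_n}{[n]_{q_i}!}E_i^n\otimes F_i^n,$$
where $c_n\in\mathbb Z[q^{\pm1}]$ and $c_0=1$. Here $\Delta$ is the coproduct. The identity holds in each bidegree.

Let $S'$ be the sum of the terms with $n<\ell$. For a generator $y$, consider the error
$$\varepsilon=(\tau\otimes\tau)(\Delta y)\,S'-S'\Delta(\tau y)\in\mathcal U_{\mathcal O}\otimes\mathcal U_{\mathcal O},$$
where $\mathcal U_{\mathcal O}$ is the unrestricted form over $\mathcal O$. Each component of $\varepsilon$ is minus the corresponding contribution of the terms with $n\ge\ell$. Cartan matrix entries have absolute value at most 3, so only terms with $n\le\ell+2<2\ell$ contribute to these bidegrees.

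For $\ell\le n<2\ell$, the factorial $[n]_{q_i}!$ has a simple zero at $\xi$. Thus $(q-\xi)\varepsilon\in\mathfrak k\otimes\mathfrak k$, where $\mathfrak k$ is the kernel of $\mathcal U_{\mathcal O}\to\mathcal U/(E_\beta^\ell,F_\beta^\ell)$.

The PBW basis gives a decomposition $\mathcal U_{\mathcal O}=N\oplus N'$ into free $\mathcal O$-modules with $\mathfrak k=(q-\xi)N\oplus N'$. The $N\otimes N$ component of $(q-\xi)\varepsilon$ is therefore divisible by $(q-\xi)^2$. So $\varepsilon$ acts by zero on $M\otimes M'$, and the unipotent operator $S'$ is the required isomorphism. ∎

If $V$ is simple, Lemma 6 gives a nonzero map $V^\tau\otimes(V^*)^\tau\to\mathbb 1$. Hence $(V^*)^\tau\cong(V^\tau)^*$. Twisting preserves property (A), so $V$ is ambidextrous if and only if $V^\tau$ is.

### 6.2. Induction from a Levi subalgebra

For a set $J$ of simple roots, let $\Phi_J=\Phi\cap\mathbb ZJ$. Let $U^H_J$ be the subalgebra generated by the Cartan part and the $E_j,F_j$ with $\alpha_j\in J$. Write $\operatorname{Ind}=U^H\otimes_{U^H_J}-$.

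By PBW, this functor is exact and multiplies dimensions by $\ell^{2k}$, where $k=|\Phi^+\setminus\Phi_J|$. It preserves projective modules, being left adjoint to restriction.

Small quantum groups are unimodular, with integral of weight zero; see [GKP2, §4.7] and [Ru]. Thus, among weight modules over $U^H$ or $U^H_J$, projective and injective modules coincide, and the projective cover of $\mathbb 1$ has socle $\mathbb 1$. This has the following consequence.

**(U)** For a projective module $N$, we have $\dim\operatorname{Hom}(\mathbb 1,N)=\dim\operatorname{Hom}(N,\mathbb 1)$. If this number is 1, then $N$ has property (A).

Indeed, both dimensions count the summands isomorphic to the projective cover of $\mathbb 1$. If there is one such summand, the component of an endomorphism on it is a scalar plus a nilpotent. Both $a$ and $b$ equal that scalar.

**Lemma 7.** *Let $Y$ be a $U^H_J$-module with weights in $\mathbb ZJ$ and with property (A). If $\operatorname{Hom}(\mathbb 1,\operatorname{Ind}Y)\ne0$, then $\operatorname{Ind}Y$ has property (A).*

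*Proof.* Grade modules with weights in $Q$ by setting $\deg\alpha_i=0$ for $\alpha_i\in J$ and $\deg\alpha_i=1$ otherwise. Define a functor to $U_J^H$-modules by
$$\mathsf F(M)=\big(M/U^HM_{>0}\big)_0.$$

If $N$ has weights in $\mathbb ZJ$, the largest quotient of $\operatorname{Ind}N$ with no positive degrees is the parabolic Verma module with top $N$. So $\mathsf F(\operatorname{Ind}N)=N$, naturally in $N$.

Also $\mathsf F(\mathbb 1)=\mathbb 1$, and $\mathsf F$ induces the adjunction bijection
$$\operatorname{Hom}(\operatorname{Ind}N,\mathbb 1)\cong\operatorname{Hom}(N,\mathbb 1).$$
When these spaces are one-dimensional, it follows that $b(f)=b(\mathsf Ff)$ for every $f\in\operatorname{End}(\operatorname{Ind}N)$.

Let $\widehat Y$ be the injective hull of $Y$. Its weights lie in $\mathbb ZJ$, and $\operatorname{Hom}(\mathbb 1,\widehat Y)$ is one-dimensional. By (U) and adjunction, both $\widehat Y$ and $\operatorname{Ind}\widehat Y$ have property (A). Since $\operatorname{Ind}Y\subset\operatorname{Ind}\widehat Y$, the space $\operatorname{Hom}(\mathbb 1,\operatorname{Ind}Y)$ is one-dimensional.

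Let $f\in\operatorname{End}(\operatorname{Ind}Y)$. Extend it to an endomorphism $\hat f$ of the injective module $\operatorname{Ind}\widehat Y$. Then $\mathsf F\hat f$ extends $\mathsf Ff$. Therefore
$$a(f)=a(\hat f)=b(\hat f)=b(\mathsf F\hat f)=a(\mathsf F\hat f)=a(\mathsf Ff)=b(\mathsf Ff)=b(f).\qquad∎$$

### Proof of Theorem C

The set $\Phi(\lambda)$ depends only on $\lambda$ modulo $Q$, and twisting by $\tau$ transforms it by $s_i$. By §6.1, we may assume $\Phi(\lambda)=\Phi_J$.

Let $V_0\subset V$ be the sum of the weight spaces with weights in $\lambda+\mathbb ZJ$. It is the simple $U_J^H$-module of highest weight $\lambda$. The element $K_\alpha^{2\ell}$ acts on $V$ by 1 exactly when $\alpha\in\Phi_J$. In this situation, the reduction theorem of De Concini and Kac [DK2] says that $V$ is parabolically induced from $V_0$. Thus
$$\dim V=\ell^k\dim V_0.\tag{4}$$

Put $Y=V_0\otimes V_0^*$. We first show that $Y$ has property (A).

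For $\alpha_j\in J$, choose $0\le n_j<\ell$ with $(\alpha_j,\alpha_j)n_j\equiv2(\lambda,\alpha_j)\pmod\ell$. Let $\lambda'=\sum n_j\varpi_j$, where the $\varpi_j$ are fundamental weights. Then $\lambda-\lambda'$ is the weight of a one-dimensional $U_J^H$-module. Tensoring $V_0$ with its inverse does not change $Y$.

So $Y$ is an outer tensor product, over the simple factors of the Levi subalgebra, of modules $L\otimes L^*$ with $L$ restricted simple. Each factor satisfies (H), and its parameter is a primitive $\ell$-th root of unity. The endomorphism algebra of an outer tensor product is the tensor product of the endomorphism algebras. Proposition 4 now shows that $Y$ has property (A).

Next, $V_0^*$ is the lowest-degree part of $V^*$. The inclusion $Y\subset V\otimes V^*$ induces a map
$$\operatorname{Ind}Y\longrightarrow V\otimes V^*.\tag{5}$$

To prove that (5) is surjective, recall a fact about Hopf algebras with invertible antipode. If a subspace $N_0$ generates a module $N$, then $M\otimes N_0$ generates $M\otimes N$, and $N_0\otimes M$ generates $N\otimes M$.

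Apply this first to the Hopf subalgebra generated by $U_J^H$ and all the $E_i$. It preserves $V_0$ and generates $V^*$ from $V_0^*$. So the image of (5) contains $V_0\otimes V^*$. Applying the same fact to $U^H$ shows that the image is all of $V\otimes V^*$.

By (4), the two sides of (5) have the same dimension, so (5) is an isomorphism. By Lemma 7, $V\otimes V^*$ has property (A). The trace exists and is unique by (T2) and (T3).

Finally, for $\mathfrak{sl}_n$ the condition $2(\lambda_i-\lambda_j)\in\mathbb Z$ is an equivalence relation on the coordinates. So $\Phi(\lambda)$ is always conjugate to a standard Levi root system. ∎
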